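\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem{MainCor}[MainThm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\diff}{\mathrm{Diff}_\partial}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\spl}{\mathrm{sp}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\hq}{\mathbin{/\mkern-5mu/}}

\title[Secondary decoupling on surfaces]{Secondary decoupling for generalised configuration spaces on surfaces}
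\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Basualdo Bonatto proved that the moduli space of genus $g$ surfaces carrying a configuration with partially summable labels has the homology of a product in degrees $\leq\frac23g$. One factor records the surface and the other records the particles. For connected labels and rational coefficients, we determine the relative homology of this decoupling map in all degrees $\leq\frac45g$. It is a sum of terms in which the unstable homology of the mapping class group of genus $g+k$ is tensored with the $k$th symmetric power of a second copy of the one-particle states. It follows that the slope $\frac23$ is optimal whenever the particle factor is rationally non-trivial. The main ingredient is a K\"unneth theorem: each additional boundary circle doubles the secondary stable homology of mapping class groups.
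\end{abstract}
\maketitle

\section{Introduction}

Let $F_{g,b}$ be a compact connected oriented surface of genus $g$ with $b$ boundary circles, and let $\Gamma_{g,b}=\pi_0\diff(F_{g,b})$ be its mapping class group. We assume $b\geq1$ and write $\Gamma_{\infty,b}$ for the colimit over $g$. \emph{Homology has rational coefficients unless others are displayed.} For a map $f\colon X\to Y$ we write $H_*(f)$ for the relative homology $H_*(Y,X)$, and $[-]_d$ denotes the degree $d$ part of a graded vector space.

For a well-pointed $SO(2)$-space $Z$, let $C(F_{g,b};Z)$ be the space of configurations with labels in $Z$, twisted by the tangent bundle. A point of its Borel construction is a surface in $\R^\infty$ together with a configuration on it. Recording the two separately gives the \emph{decoupling map}
\[\delta^Z_{g,b}\colon C(F_{g,b};Z)\hq\diff(F_{g,b})\to B\Gamma_{g,b}\times L(Z),\]
where $L(Z)=C(\R^\infty;ESO(2)_+\wedge_{SO(2)}Z)$. Extending work of B\"odigheimer and Tillmann \cite{BT}, Basualdo Bonatto \cite{BB} showed that this map is an integral homology isomorphism in degrees $\leq\frac23g$. The range is that of Harer stability \cite{Ha,Bo,RW1}.

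Beyond this range, the closest earlier result is the secondary stability theorem of Galatius, Kupers and Randal-Williams \cite{GKR2}. It says that the groups $H_d(\Gamma_{g,1},\Gamma_{g-1,1})$ are periodic under $(g,d)\mapsto(g+3,d+2)$ in a range of slope $\frac45$. They also prove secondary stability for surfaces with more boundary circles or with punctures. These results compare different genera while the decorations stay fixed. We determine how the homology in this range depends on the decorations, which to our knowledge was not known even for one extra boundary circle.

\begin{MainThm}\label{A}
For all $n\geq0$ and $d+1\leq\frac45g$,
\[H_d(\Gamma_{g,1+n})\cong H_d(\Gamma_{g,1})\oplus\bigoplus_{k=1}^n H_{d+1}(\Gamma_{\infty,1},\Gamma_{g+k,1})^{\oplus\binom nk}.\]
\end{MainThm}

Passing from boundary circles to particles means dividing by the rotations of these circles. We show that the rotations act trivially in the secondary stable range, and obtain the following.

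\begin{MainThm}[Secondary Decoupling for Labelled Configurations]\label{B}
Let $\Pi=\widetilde H_*(ESO(2)_+\wedge_{SO(2)}Z)$. For $d\leq\frac45g$,
\[H_d(\delta^Z_{g,b})\cong\bigoplus_{k\geq1}\Big[H_*(\Gamma_{\infty,b},\Gamma_{g+k,b})\otimes H_*(L(Z))\otimes\Sym^k\Pi\Big]_d.\]
\end{MainThm}

Here $\Sym^k$ is the graded symmetric power. The right-hand side vanishes for $d\leq\frac23g+1$, in agreement with \cite{BB}.

\subsection{Partially summable labels}

Now let $P$ be a framed partial $2$-monoid in the sense of Salvatore \cite{Sa}, assumed good and unital as in \cite{BB}. In the space $C_\Sigma(F_{g,b};P)$, particles may collide when their labels can be added. Put $MC_{g,b}(P)=C_\Sigma(F_{g,b};P)\hq\diff(F_{g,b})$. For $P=\Omega^2X$ with $X$ simply connected, these are the moduli spaces of surfaces in $X$ studied by Cohen and Madsen \cite{CM}. There is again a decoupling map
\[\delta^P_{g,b}\colon MC_{g,b}(P)\to B\Gamma_{g,b}\times L(P),\]
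where $L(P)$ is a space of $2$-discs in $\R^\infty$ carrying configurations (Section \ref{sec:disc}). The main theorem of \cite{BB} states that $\delta^P_{g,b}$ is a homology isomorphism in degrees $\leq\frac23g$. Our main result extends this description to slope $\frac45$.

\begin{MainThm}[Secondary Decoupling for Summable Labels]\label{C}
Let $P$ be path-connected and put $\Pi=\pi_*(L(P))\otimes\Q$. For $d\leq\frac45g$,
\[H_d(\delta^P_{g,b})\cong\bigoplus_{k\geq1}\Big[H_*(\Gamma_{\infty,b},\Gamma_{g+k,b})\otimes H_*(L(P))\otimes\Sym^k\Pi\Big]_d.\]
\end{MainThm}

The same proof expresses the secondary stable homology of these moduli spaces in terms of that of mapping class groups.

\begin{MainCor}\label{D}
For $P$ path-connected and $d\leq\frac45(g-1)$, the relative group $H_d(MC_{g,b}(P),MC_{g-1,b}(P))$ is isomorphic to
\[\bigoplus_{k\geq0}\Big[H_*(\Gamma_{g+k,b},\Gamma_{g+k-1,b})\otimes H_*(L(P))\otimes\Sym^k\Pi\Big]_d.\]
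\end{MainCor}

Since $H_*(L(P))\cong\Sym\Pi$, the particle factor now appears twice. The particles are still free, but each has a second state, which shifts the genus by one. We can also locate the first failure of ordinary decoupling.

\begin{MainCor}\label{E}
Let $P$ be path-connected with $\Pi\neq0$, and let $e$ be least with $\Pi_e\neq0$. If $g=3m+1$ and $2m\geq5e+6$, then the first non-zero group $H_d(\delta^P_{g,1})$ occurs in degree $d=\frac23(g+2)+e$ and is isomorphic to $\Pi_e$.
\end{MainCor}

These results are rational, and the isomorphisms depend on choices. The groups $H_*(\Gamma_{\infty,1},\Gamma_{g,1})$ are an input which we do not compute. For a general disconnected $P$ we obtain only the periodicity of Lemma \ref{lem:K}.

\subsection{Outline of the paper}
Section \ref{sec:prelim} collects the results we quote and sets up a localisation which isolates the secondary stable range. In Section \ref{sec:circles} we construct a genus $2$ class satisfying a Leibniz rule and use it to prove Theorem \ref{A}. In Section \ref{sec:labelled} we trivialise the circle action, using a Faber--Zagier relation and a Hodge integral, and deduce Theorem \ref{B}. Both steps were guided by an analogy with the $3$-spin field theory of \cite{PPZ}, whose state space has rank two. Section \ref{sec:summable} shows that collisions contribute no differentials, which gives Theorem \ref{C} and its corollaries.

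\section{Preliminaries}\label{sec:prelim}

\subsection{Homology of mapping class groups}

Let $\sigma\in H_0(\Gamma_{1,1})$ be the class of a point, and let $\lambda\in H_2(\Gamma_{3,1})$ be the class with $\kappa_1(\lambda)=12$. We use the following results.
\begin{itemize}
\item[(H)] Capping a circle gives an isomorphism $H_d(\Gamma_{g,r+1})\to H_d(\Gamma_{g,r})$ for $3d\leq2g$ and $r\geq0$ \cite{Ha,Bo,RW1}.
\item[(K)] For $r\geq0$, the group $H_1(\Gamma_{2,r};\Z)\cong\Z/10$ is generated by the class $\tau$ of a non-separating Dehn twist \cite{Ko}.
\item[(G1)] $H_d(\Gamma_{g,1},\Gamma_{g-1,1})=0$ for $3d<2g$. Moreover $H_{2k}(\Gamma_{3k,1},\Gamma_{3k-1,1};\Z)\cong\Z$ for $k\geq0$, and $H_{2k+1}(\Gamma_{3k+1,1},\Gamma_{3k,1})=0$ for $k\geq1$ \cite[Theorem B]{GKR2}.
\item[(G2)] The map $\lambda\colon H_{d-2}(\Gamma_{g-3,1},\Gamma_{g-4,1})\to H_d(\Gamma_{g,1},\Gamma_{g-1,1})$ is surjective for $5d\leq4g-1$ and bijective for $5d\leq4g-6$ \cite[Theorem A]{GKR2}.
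\end{itemize}
We write $\cM_{g,n}$ for the moduli stack of smooth curves with $n$ marked \emph{points}. Thus $B\Gamma_{g,n}\to\cM_{g,n}$ is a torus bundle, with Euler classes $\psi_1,\dots,\psi_n$ up to sign.

\subsection{Modules of surfaces}

For a finite set $S$, consider the groupoid of compact connected oriented surfaces with parametrised boundary circles indexed by $\{0\}\sqcup S$, and isotopy classes of diffeomorphisms. Let $M_S$ be its rational chain complex, graded by genus, so that $H_{g,d}(M_S)=H_d(\Gamma_{g,1+|S|})$. Put $M_n=M_{\{1,\dots,n\}}$ and $R=M_0$.

Boundary sum along an interval in the circle $0$ makes $R$ an $E_2$-algebra, and makes the symmetric sequence $(M_n)$ an $E_2$-algebra under $R$. This structure is part of Tillmann's surface operad \cite{Ti}. We work in the stable $\infty$-category of $\Z$-graded $R$-modules, which is monoidal under $\otimes_R$. Boundary sums are associative module maps $M_S\otimes_RM_T\to M_{S\sqcup T}$, written as products. The shift $\Sigma^{k,j}$ raises genus by $k$ and degree by $j$, and we allow maps of non-zero bidegree. We write $\Hom(X,-)$ for the right adjoint of $X\otimes_R-$.

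A construction on surfaces performed away from the gluing interval defines a module map. A natural diffeomorphism between two such constructions, fixing that interval, defines a homotopy of module maps. As we start from groupoids, no higher coherences have to be supplied. We use the following maps, which commute with products:
\begin{itemize}
\item $c,t\colon M_{S\sqcup\{s\}}\to M_S$ fill the circle $s$ with a disc and with $F_{1,1}$, respectively;
\item $\gl_{s,s'}\colon M_{S\sqcup\{s,s'\}}\to M_S$ glues the circles $s$ and $s'$ together;
\item $\spl\colon M_1\to M_2$ attaches a pair of pants to the circle $1$.
\end{itemize}
Let $\eta\in H_{0,0}(M_1)$ be the annulus. Define $\beta\colon M_S\to M_{S\sqcup\{s\}}$ by $\beta(w)=w\cdot\eta$, and $\alpha\colon M_{S\sqcup\{s\}}\to M_S$ by $\alpha(w)=\gl_{s,1}(w\cdot\eta)$. Geometrically, $\alpha$ joins the circles $0$ and $s$ by a band. We have
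\begin{equation}\label{eq:basic}
c\beta=1,\qquad t\beta=\alpha\beta=\sigma.
\end{equation}

\subsection{Secondary stable homology}

For a module $X$ put $X/\sigma^k=X\otimes_RR/\sigma^k$ and $X/(\sigma,\lambda)=X/\sigma\otimes_RR/\lambda$, where the quotients of $R$ are mapping cones. Let $X/\sigma^\infty$ be the cone of $X\to X[\sigma^{-1}]$. For example,
\[H_{g,d}(M_{b-1}/\sigma)=H_d(\Gamma_{g,b},\Gamma_{g-1,b}),\qquad H_{g,d}(M_{b-1}/\sigma^\infty)=H_d(\Gamma_{\infty,b},\Gamma_{g,b}).\]
The \emph{secondary stable homology} of $X$ is $h(X)=H(X/\sigma)[\lambda^{-1}]$. The \emph{weight} of the bidegree $(g,d)$ is $3d-2g$. By (G1) and (G2), $h(R)$ is finite-dimensional in each bidegree, vanishes in negative weights, and equals $\Q[\lambda^{\pm1}]$ in weight $0$.

Following the point of view of \cite{RW2}, we use the Bousfield localisation at $h$,
\[\widehat X=\operatorname{holim}_k\,(X/\sigma^k)[\lambda^{-1}],\]
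and write $X\approx Y$ if $\widehat X\simeq\widehat Y$. The $h$-acyclic modules are closed under shifts and colimits, and shifts of $R$ generate all modules. So the acyclics form a two-sided ideal, $\otimes_R$ preserves $h$-equivalences, and localisation is lax monoidal. If $G$ is an $E_2$-algebra under $R$, the same holds for $G$-modules. Then $H(\widehat G)$ is the endomorphism ring of the unit among local $G$-modules, and hence is graded commutative.

\begin{lemma}\label{lem:ext}
Every self-map of $R/\sigma$ of bidegree $(1,0)$ is null. Each class $x\in H(X/\sigma)$ extends to a module map $\tilde x\colon R/\sigma\to X/\sigma$, linearly in $x$ and naturally in $X$. For $X=R$, the map $\tilde\lambda$ is multiplication by $\lambda$.
\end{lemma}

\begin{proof}
There are exact sequences
\[H_{g+1,d+1}(R/\sigma)\to[\Sigma^{g,d}R/\sigma,R/\sigma]\to H_{g,d}(R/\sigma).\]
For $(g,d)=(1,0)$ the outer groups vanish by (G1). So $1\otimes\sigma$ is null on $R/\sigma$, and $R/\sigma\otimes_RR\to R/\sigma\otimes_RR/\sigma$ has a retraction $m$. Put $\tilde x=(1_X\otimes m)(x\otimes1)$. For $(g,d)=(3,2)$ the left group vanishes by (G1), so a self-map of this bidegree is determined by its value on the unit.
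\end{proof}

Given $\mu\colon N\otimes_RX\to N'$ and $x\in H(X/\sigma)$, we obtain a module map
\[\mu(-,x)=(\mu\otimes1)(1\otimes\tilde x)\colon N/\sigma\to N'/\sigma.\]
By naturality, if $\mu=\mu'(1\otimes f)$ then $\mu(-,x)=\mu'(-,f(x))$.

Call $X$ \emph{tame} if $H_{g,d}(X/(\sigma,\lambda))=0$ for $5d<4g$. By (G2), $R$ is tame. Tame modules are closed under colimits, retracts, extensions and the shifts $\Sigma^{-k,j}$ with $j,k\geq0$.

\begin{lemma}\label{lem:range}
Let $X\approx Y$ be tame modules. Then $H_{g,d}(X/\sigma^\infty)\cong H_{g,d}(Y/\sigma^\infty)$ for $5d\leq4g$, and $H_{g,d}(X/\sigma)\cong H_{g,d}(Y/\sigma)$ for $5d\leq4g-4$.
\end{lemma}

\begin{proof}
The module $X/\sigma^\infty$ has an exhaustive filtration with quotients $\Sigma^{-j,0}X/\sigma$, $j\geq1$. So $H(X/\sigma^\infty)[\lambda^{-1}]$ depends only on $\widehat X$, and the cone of $\lambda$ on $X/\sigma^\infty$ has no homology for $5d<4g+4$. If $5d\leq4g$, this vanishing applies in bidegrees $(g+3,d+2)$ and $(g+3,d+3)$, so $\lambda$ is bijective on $H_{g,d}(X/\sigma^\infty)$. The bidegree $(g+3,d+2)$ satisfies the same inequality, so $H_{g,d}(X/\sigma^\infty)$ is unchanged by inverting $\lambda$. The argument for $X/\sigma$ is the same.
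\end{proof}

\subsection{A semi-simplicial resolution}

Choose points on two different boundary circles of a connected surface of genus $g$. Consider isotopy classes of systems of arcs from one point to the other, with disjoint interiors and connected complement. Harer proved that they form a $(2g-1)$-connected complex (\cite[Theorem 1.4]{Ha}, see also \cite[Section 4]{Wa}).

For $s\in S$, take the two points on the circles $0$ and $s$, outside the gluing interval. Let $X_p$ be the chains on the groupoid of surfaces with a system of $p+1$ such arcs, ordered as they leave the circle $0$. This is an augmented semi-simplicial module $X_\bullet\to M_S$.

\begin{lemma}\label{lem:arcs}
The cone of $|X_\bullet|\to M_S$ has homology only in bidegrees with $d>2g\geq0$, and so is $h$-acyclic. Moreover $X_0\simeq M_{S\setminus\{s\}}$, and $X_p$ is a finite sum of modules $\Sigma^{k,0}M_T$ with $k\leq p$.
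\end{lemma}

\begin{proof}
The vanishing follows from Harer's theorem by taking homotopy orbits, and it implies that every class is killed by a power of $\lambda$. Decompose $X_p$ according to the order in which the arcs arrive at the circle $s$. This order determines the boundary pattern of the cut surface. Cutting and regluing are inverse equivalences of groupoids, so each summand is some $\Sigma^{k,0}M_T$, where $k$ is the genus lost by cutting. The first cut merges two circles and loses no genus. Each further cut loses at most one.
\end{proof}

The next statement is a form of secondary stability with several boundary circles, which is due to \cite{GKR2}. We include a proof to have the range we need.

\begin{corollary}\label{cor:tame}
Each $M_S$ is tame, and $H(M_S/\sigma)$ vanishes in negative weights.
\end{corollary}

\begin{proof}
Both are vanishing statements in bidegrees $(g,d)$, and both hold for $S=\emptyset$. We induct on $d$ and then on $|S|$. The cells of $R/\sigma$ and $R/(\sigma,\lambda)$ lie on the line $d=g$. So after tensoring with either, the cone in Lemma \ref{lem:arcs} contributes nothing when $d<g$. In the skeletal spectral sequence, $X_0$ has fewer boundary circles. For $p\geq1$, the module $X_p$ contributes groups in bidegrees $(g-k,d-p)$ with $k\leq p$. These satisfy $5d<4g$, respectively $3d<2g$, whenever $(g,d)$ does.
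\end{proof}

\subsection{A disc model for configuration spaces}\label{sec:disc}

Let $\mathcal D$ be the framed little $2$-discs operad. The completion of $P$ is a $\mathcal D$-algebra $A\simeq C_\Sigma(\R^2;P)$ with the same configuration spaces as $P$ \cite{Sa}. It is connected if $P$ is. For a manifold $F$, let $E_F(n)$ be the space of embeddings of $n$ two-dimensional discs in $F$, orientation-preserving if $F$ is a surface. We use the homotopy invariant models
\[C_\Sigma(F;P)=E_F\circ_{\mathcal D}A,\qquad L(P)=E_{\R^\infty}\circ_{\mathcal D}A,\]
where all composition products are derived. The first is factorization homology \cite{AF}. The second is the free $E_\infty$-space on the $\mathcal D$-algebra $A$, since each $E_{\R^\infty}(n)$ is contractible. The second component of $\delta^P_{g,b}$ composes discs with an embedding $F_{g,b}\hookrightarrow\R^\infty$. Non-summable labels are the case where $A$ is free on the pointed $SO(2)$-space $Z$.

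In \cite{BB} the target is modelled by a poset of nested discs and denoted $|D^2_\Sigma(\R^\infty;P)_\bullet|$. The choice of model does not affect $H_*(\delta^P_{g,b})$. Indeed, decoupling in infinite genus identifies the second component, on chains, with the projection to the derived coinvariants of the monoid $\coprod_gB\Gamma_{g,1}$.

Let $\cO$ be the chains on $\mathcal D$ with arity $0$ removed. The augmentation ideal $I$ of $C_*(A)$ is an $\cO$-algebra. By isotopy extension, $E_{F_{g,b}}(n)\hq\diff(F_{g,b})\simeq B\Gamma_{g,b+n}$. Define right $\cO$-modules by $\bM^b(n)=M_{b-1+n}$ and $\Com(n)=\Q$ for $n\geq0$. On chains, and summed over $g$, the decoupling map is the $R$-module map
\begin{equation}\label{eq:delta}
\bM^b\circ_\cO I\longrightarrow M_{b-1}\otimes(\Com\circ_\cO I)
\end{equation}
induced by the capping maps $M_{b-1+n}\to M_{b-1}$. Let $K$ be its fibre.

\begin{lemma}\label{lem:K}
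For any $P$, the modules $\bM^b\circ_\cO I$ and $K$ are tame, and $K[\sigma^{-1}]\simeq0$. The same holds if the right modules are truncated to arities $<n$. In particular $H_d(\delta^P_{g,b})=H_{g,d}(K/\sigma^\infty)$, and this group is isomorphic to $H_{d+2}(\delta^P_{g+3,b})$ for $5d\leq4g$.
\end{lemma}

\begin{proof}
The fibre of $M_{b-1+n}\to M_{b-1}$ is a retract of the source by \eqref{eq:basic}, so it is tame. By (H) it vanishes after inverting $\sigma$. The bar construction builds $K$ from these fibres, and $\bM^b\circ_\cO I$ from the $M_{b-1+n}$, using colimits and tensor products with non-negatively graded complexes. Finally $K/\sigma^\infty\simeq\Sigma^{0,1}K$ is the cone of \eqref{eq:delta}, and the periodicity was shown in the proof of Lemma \ref{lem:range}.
\end{proof}

\section{Secondary Decoupling for Boundary Circles}\label{sec:circles}

In this section we prove the following K\"unneth theorem and deduce Theorem \ref{A}.

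\begin{theorem}\label{thm:kunneth}
For every finite set $S$, the map
\[(c,t)\colon M_{S\sqcup\{s\}}\to M_S\oplus\Sigma^{-1,0}M_S\]
is an $h$-equivalence. Consequently so are the products $M_S\otimes_RM_T\to M_{S\sqcup T}$.
\end{theorem}

The inverse will be built from one class in genus $2$. To establish its properties we need a low-degree calculation.

\begin{lemma}\label{lem:genus2}
$H_2(\Gamma_{2,3})=0$.
\end{lemma}

\begin{proof}
Let $\mathcal C^3\to\cM_2$ be the third fibre power of the universal curve. The base is rationally acyclic \cite{Ig}. The central hyperelliptic involution acts by $-1$ on $H^1$ of the fibre, and the invariants in $H^2$ of the fibre have dimension $6$. So $\dim H^2(\mathcal C^3)\leq6$.

Removing the small diagonal does not change $H^2$. Removing three disjoint copies of $\cM_{2,2}$ then leaves $\cM_{2,3}$. By (K) we have $H^1(\cM_{2,n})=0$, so the Gysin sequence reads
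\[0\to\Q^3\to H^2(\mathcal C^3)\to H^2(\cM_{2,3})\to0.\]
The Euler classes of the torus bundle $B\Gamma_{2,3}\to\cM_{2,3}$ are independent, because $H^1(\Gamma_{2,3})=0$. They are therefore a basis of $H^2(\cM_{2,3})$. In the Serre spectral sequence it follows that $E_3^{2,0}=E_2^{1,1}=0$ and that $d_2$ is injective on $E_2^{0,2}$.
\end{proof}

\begin{lemma}\label{lem:y}
There is a class $y\in H_{2,2}(M_1/\sigma)=H_2(\Gamma_{2,2},\Gamma_{1,2})$ such that
\begin{enumerate}
\item $c(y)=0$, while $t(y)$ and $\alpha(y)$ are non-zero multiples of $\lambda\in H_{3,2}(R/\sigma)$;
\item $\spl(y)=\eta\cdot y+y\cdot\eta$ in $H_{2,2}(M_2/\sigma)$.
\end{enumerate}
\end{lemma}

In the products in (2), the left factor supplies the circle $1$ and the right factor the circle $2$.

\begin{proof}
Let $\theta\in H_1(\Gamma_{1,2};\Z)$ be the twist about the circle $1$. Capping this circle kills $\theta$, and by (K) it is an isomorphism on $H_1$ in genus $2$. So $\theta$ dies in $H_1(\Gamma_{2,2};\Z)$, and $\theta=\partial y_0$ for some $y_0\in H_2(\Gamma_{2,2},\Gamma_{1,2};\Z)$.

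The classes $\alpha(y_0)$ and $t(y_0)$ lie in $H_2(\Gamma_{3,1},\Gamma_{2,1};\Z)\cong\Z$. After applying $\alpha$, a curve parallel to the circle $1$ is non-separating, so $\partial\alpha(y_0)=\tau$. After applying $t$ it bounds a one-holed torus, so the chain relation gives $\partial t(y_0)=12\tau$. Both are non-zero in $\Z/10$. Hence $\alpha(y_0)$ and $t(y_0)$ are non-zero integrally, and therefore rationally. Put $y=y_0-\beta c(y_0)$. Then $\partial y=\theta$, and (1) follows from \eqref{eq:basic} and Lemma \ref{lem:ext}.

The difference of the two sides of (2) has boundary $\theta_{12}-\theta_1-\theta_2\in H_1(\Gamma_{1,3})$. Here $\theta_i$ is the twist about the circle $i$, and $\theta_{12}$ is the twist about a curve enclosing both circles. In $F_{1,3}$ take a four-holed sphere bounded by these two circles and two non-separating curves. The lantern relation gives $\theta_1+\theta_2+2\tau=\theta_{12}+2\tau$, where $\tau$ is again the class of a non-separating twist. So the difference comes from $H_2(\Gamma_{2,3})$, which vanishes by Lemma \ref{lem:genus2}.
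\end{proof}

For $j\in\{0\}\sqcup S$, fix an interval $J$ in the circle $j$, disjoint from the gluing interval. Define $\Phi_j\colon M_S\otimes_RM_1\to M_S$ on a pair of surfaces $(F,Y)$ as follows. Form their boundary sum, and join $J\subset\partial F$ to the circle $1$ of $Y$ by a band. The merged circle is again called $j$. The self-map $\Phi_j(-,y)$ of $M_S/\sigma$ has bidegree $(3,2)$.

\begin{lemma}\label{lem:inv}
For all $S$ and $j$, the map $\Phi_j(-,y)$ is bijective on $h(M_S)$.
\end{lemma}

\begin{proof}
Suppose first that $j=0$. Slide the foot of the band along the circle $0$ from $F$ to $Y$, avoiding the gluing interval of the sum. This is natural in $F$ and $Y$, and gives $\Phi_0\simeq1\otimes\alpha$. By Lemmas \ref{lem:ext} and \ref{lem:y}, the map $\Phi_0(-,y)$ is then a non-zero multiple of $\lambda$.

In general, let $C_{S,j}$ be the homology of the cone of $\Phi_j(-,y)$, with $\lambda$ inverted. It vanishes in negative weights by Corollary \ref{cor:tame}. If the lemma fails, let $w$ be the least weight in which any of the $C_{S,j}$ is non-zero, and choose $(S,j)$ attaining it. Then $j\neq0$.

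Resolve $M_S$ by arcs from the circle $0$ to a point of the circle $j$ outside $J$. The construction $\Phi_j$ takes place away from the arcs and keeps their complement connected. So it defines a map of augmented semi-simplicial modules $X_\bullet\otimes_RM_1\to X_\bullet$, and it commutes with cutting. On a summand $\Sigma^{k,0}M_T$ of $X_p$ it is $\Phi_{j'}$, where $j'$ is the circle of the cut surface containing $J$. For $p=0$ we have $j'=0$.

By Lemma \ref{lem:arcs}, the skeletal spectral sequence of the cones converges to $C_{S,j}$. Its column $p=0$ vanishes. For $p\geq1$, the $p$th column contributes a sum of groups $\Sigma^{k,p}C_{T,j'}$ with $k\leq p$. These lie in weights at least $w+3p-2k>w$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kunneth}]
Define $\Psi\colon h(M_S)\oplus h(M_S)\to h(M_{S\sqcup\{s\}})$ by
\[\Psi(u,v)=\beta(u)+v\cdot y.\]
By \eqref{eq:basic} and Lemmas \ref{lem:ext} and \ref{lem:y}, we have $(c,t)\Psi(u,v)=(u,a\lambda v)$ for some $a\in\Q^\times$. It remains to show that $\Psi$ is surjective.

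Joining two circles by a band is the same as attaching a pair of pants to both. Hence $\Phi_s(F,Y)=\gl_{s,1}(F\cdot\spl(Y))$. For $x\in h(M_{S\sqcup\{s\}})$, the Leibniz rule of Lemma \ref{lem:y} now gives
\begin{align*}
\Phi_s(x,y)&=\gl_{s,1}(x\cdot\eta\cdot y)+\gl_{s,1}(x\cdot y\cdot\eta)\\
&=\alpha(x)\cdot y+\beta\big(\gl_{s,1}(x\cdot y)\big).
\end{align*}
This lies in the image of $\Psi$. By Lemma \ref{lem:inv}, every class is of the form $\Phi_s(x,y)$. So $\Psi$ is surjective and $(c,t)$ is an $h$-equivalence.

The composite of $M_S\otimes_RM_1\to M_{S\sqcup\{s\}}$ with $(c,t)$ is $1\otimes(c,t)$, which is an $h$-equivalence. Hence this product is one too, and the general case follows by induction on $|T|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Iterating Theorem \ref{thm:kunneth} gives $M_n\approx\bigoplus_{T\subset\{1,\dots,n\}}\Sigma^{-|T|,0}R$, and the component $T=\emptyset$ is the capping map. Let $K_n$ be the fibre of that map, so that $M_n\simeq R\oplus K_n$. As in Lemma \ref{lem:K}, the module $K_n$ is tame and $H_{g,d}(K_n)=H_{g,d+1}(K_n/\sigma^\infty)$. Now apply Lemma \ref{lem:range} to $K_n\approx\bigoplus_{T\neq\emptyset}\Sigma^{-|T|,0}R$.
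\end{proof}

\section{Secondary Decoupling for Labelled Configuration Spaces}\label{sec:labelled}

\subsection{Rotating a boundary circle}

The group $S^1$ acts on the module $M_1$ by reparametrising the circle $1$. The map $c$ is invariant, since rotations extend over the disc. They do not extend to an action on $F_{1,1}$, but we show that $t$ becomes invariant after localisation. Put $W=\Q\oplus\Sigma^{-1,0}\Q$.

\begin{theorem}\label{thm:circle}
The map $t\colon M_1\to\widehat R$ refines to an $S^1$-equivariant module map, for the trivial action on $\widehat R$. Hence, naturally in a chain complex $Y$ with $S^1$-action,
\[(M_1\otimes Y)_{hS^1}\approx R\otimes W\otimes Y_{hS^1},\]
and $c$ corresponds to the projection $W\to\Q$.
\end{theorem}

The proof needs a non-vanishing result for tautological classes. Let
\[B(T)=\sum_{m\geq0}\frac{(6m)!}{(2m)!\,(3m)!}(-T)^m\in\Z[[T]],\qquad\log B(T)=\sum_{j\geq1}\ell_jT^j,\]
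and put $f(T)=T-TB(T)$. Let $p_m\colon\oM_{g,n+m}\to\oM_{g,n}$ be the forgetful map. The usual formula for push-forwards of $\psi$-monomials \cite{Fa} gives
\begin{equation}\label{eq:kappa}
\exp\Big(-\sum_j\ell_j\kappa_j\Big)=\sum_{m\geq0}\frac1{m!}\,p_{m*}\big(f(\psi_{n+1})\cdots f(\psi_{n+m})\big).
\end{equation}
Let $\rho_D\in H^{2D}(\cM_g)$ be the degree $2D$ part of this class for $n=0$. We use two known results.
\begin{itemize}
\item[(FZ)] For $D\geq1$, the class $\rho_D$ vanishes on $\cM_{3D-1}$. This Faber--Zagier relation is the restriction to smooth curves of the case $n=0$ of \cite[Theorem 1]{PPZ}.
\item[(F)] Let $\Lambda$ be the product of the top two Chern classes of the Hodge bundle, with $g\geq2$. It vanishes on the boundary of $\oM_{g,1}$ \cite{Fa}. There is a constant $C_g\neq0$ such that, for $k_i\geq1$ with $\sum k_i=g-2+n$,
\[\int_{\oM_{g,n}}\Lambda\,\psi_1^{k_1}\cdots\psi_n^{k_n}=C_g\,\frac{(2g-3+n)!}{\prod_i(2k_i-1)!!}.\]
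This is Faber's formula, first proved through work of Getzler--Pandharipande and Givental; see \cite{BS}.
\end{itemize}

\begin{lemma}\label{lem:hodge}
Suppose that $q=6D+1$ is prime. Let $g=3D+1$ and let $\pi\colon\cM_{g,1}\to\cM_g$ be the projection. Then $\psi^{2D}\pi^*\rho_D\neq0$ in $H^*(\cM_{g,1})$.
\end{lemma}

\begin{proof}
As $\pi^*\kappa_j=\kappa_j-\psi^j$, the class $\pi^*\rho_D$ is the degree $2D$ part of $B(\psi)$ times \eqref{eq:kappa}. Since $\Lambda$ vanishes on the boundary, it suffices to show that
\[\frac1{C_g}\sum_{m=0}^D\frac1{m!}\int_{\oM_{g,1+m}}\Lambda\,\psi_1^{2D}B(\psi_1)f(\psi_2)\cdots f(\psi_{1+m})\neq0.\]
Expand this using (F), and note that $q=2g-1$. All exponents satisfy $1\leq k_i\leq g-1$, so all denominators are prime to $q$. The $m$th term contains the factor $(q-1+m)!$, which is divisible by $q$ for $m\geq1$. The term $m=0$ is
\[(-1)^D\frac{(q-1)!}{(2D)!\,(3D)!}\cdot\frac{(q-1)!}{(q-2)!!},\]
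which is a $q$-adic unit. So the sum is non-zero.
\end{proof}

Put $V=\Hom(M_1,\widehat R)$, a module with $S^1$-action. By Theorem \ref{thm:kunneth} it is the sum of two copies of $\widehat R$, generated by $c\in H_{0,0}(V)$ and $t\in H_{1,0}(V)$. So the lowest weight of $H(V/\sigma)$ is $-2$, where it equals $\Q[\lambda^{\pm1}]\,t$. Taking homotopy orbits does not change the homology in the lowest weight.

Gluing a surface with one boundary circle into the circle $1$ defines an $S^1$-equivariant chain map $\gamma\colon R\to V$. For $g=3D+1$ with $D\geq1$ it induces
\[H_{2D}(\cM_{g,1})=H_{g,2D}(R_{hS^1})\longrightarrow H_{g,2D}\big((V/\sigma)_{hS^1}\big)=\Q\,\lambda^Dt.\]
We regard this functional as a class $\omega_D\in H^{2D}(\cM_{g,1})$.

\begin{lemma}\label{lem:omega}
If $6D+1$ is prime, then $\omega_D$ is a non-zero multiple of $\pi^*\rho_D$.
\end{lemma}

\begin{proof}
By (H) and the Serre spectral sequence, in degrees $\leq2D$ we have
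\begin{equation}\label{eq:stable}
H^*(\cM_{g,n})=H^*(\cM_g)[\psi_1,\dots,\psi_n],\qquad H^*(\cM_g)\cong H^*(\Gamma_{g,1}).
\end{equation}

\emph{Step 1: the restriction to $\Gamma_{g,1}$.} For $v\in H(R)$, let $y(v)\in H(R/\sigma)$ be the image of $y$ under the module map $M_1\to R$ which glues in $v$. Write $t(y)=a\lambda$. If $\gamma(v)=rc+r't$, then $y(v)=a\lambda r'$ in $h(R)$, because $c(y)=0$. On the other hand, glue $\sigma$ and $v$ into the two circles in Lemma \ref{lem:y}(2). This gives
\[y(\sigma v)=\sigma\,y(v)+t(y)\,v=a\lambda v.\]
For $v\in H_{2D}(\Gamma_{3D,1})$ we conclude that $\omega_D(\sigma v)\lambda^D$ is the image of $v$ in $H_{3D,2D}(R/\sigma)=\Q\lambda^D$.

So the restriction of $\omega_D$ to $\Gamma_{g,1}$ is non-zero and annihilates the image of $H_{2D}(\Gamma_{3D-1,1})$. By (G1) this image has codimension at most one. The class $\rho_D$ also annihilates it by (FZ), and is non-zero on $\Gamma_{g,1}$ by Lemma \ref{lem:hodge} and \eqref{eq:stable}. The two restrictions are therefore proportional.

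\emph{Step 2: $\omega_D$ is pulled back from $\cM_g$.} Consider the complexes with $(S^1)^2$-action
\begin{align*}
\mathcal E&=\Hom(M_1,\widehat{M_1}/\sigma),\\
V'&=\Hom(M_2,\widehat R/\sigma)\simeq\Hom(M_1\otimes_RM_1,\widehat R/\sigma).
\end{align*}
By Theorem \ref{thm:kunneth}, their homology in lowest weight is free of rank one over $\Q[\lambda^{\pm1}]$, on $\beta t$ and $t\otimes t$ respectively. There are equivariant maps
\[\mathcal E\to V/\sigma,\quad\phi\mapsto c\phi,\qquad\qquad\mathcal E\to V',\quad\phi\mapsto\gl\circ(1\otimes\phi),\]
where the second circle acts trivially on $V/\sigma$. They send $\beta t$ to $t$ and to $\alpha\otimes t$. Since $\alpha(y)\neq0$, the class of $\alpha$ in $H_{1,0}(V/\sigma)=\Q t$ is non-zero. So both maps are isomorphisms on the lowest weight parts, and remain so on homotopy orbits.

A connected surface with two boundary circles acts on $M_1$ by gluing along its first circle. This gives an equivariant map from the chains on such surfaces to $\mathcal E$. As before, its lowest weight part is a class $\omega'\in H^{2D}(\cM_{g,2})$. The composite to $V/\sigma$ caps the second circle and applies $\gamma$. Hence $\omega'$ is the pullback of $\omega_D$ along the map forgetting the second point.

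The composite to $V'$ glues the surface to both free circles of $M_2$. It is equivariant for the interchange of the two circles, which acts by a sign on the relevant one-dimensional group. So $\omega'$ is invariant up to sign under exchanging the two points. In the description \eqref{eq:stable} it does not involve $\psi_2$, so it does not involve $\psi_1$ either.

Thus $\omega_D$ comes from $\cM_g$, where by \eqref{eq:stable} it is determined by Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:circle}]
We must lift $t\in H(V)$ to $H(V^{hS^1})$. Let $\iota\colon V\to V_{hS^1}$ be the projection, and write $\psi$ for the cap product with the Euler class on homotopy orbits. It is locally nilpotent, and $\ker\psi=\operatorname{im}\iota$ by the Gysin sequence.

Fix $i\geq0$ and choose $D\geq\max(i,1)$ with $6D+1$ prime. By Lemmas \ref{lem:hodge} and \ref{lem:omega}, there is $u\in H_{2D+2i}(\cM_{3D+1,1})$ with $\omega_D(\psi^iu)=1$. The class $t_i=\lambda^{-D}\gamma(u)\in H_{1,2i}(V_{hS^1})$ then satisfies $\psi^it_i\equiv\iota(t)$ modulo multiples of $\sigma$. As $c$ is equivariant, there is also $c_i\in H_{0,2i}(V_{hS^1})$ with $\psi^ic_i=\iota(c)$. These classes define a module map
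\[\Xi\colon R\otimes\Q\{c_i,t_i:i\geq0\}\to V_{hS^1}.\]

We claim that $\Xi$ is an $h$-equivalence. By Lemma \ref{lem:ext}, multiples of $\sigma$ have zero product with elements of $h(R)$. So for $r,r'\in h(R)$,
\begin{equation}\label{eq:div}
\psi^i(rc_i+r't_i)=\iota(rc+r't)\qquad\text{in }h(V_{hS^1}).
\end{equation}
Every element of $\ker\psi$ has the form on the right. Induction on $i$ now shows that $\ker\psi^{i+1}$ lies in the image of $\Xi$, and also in the image of $\psi$. So $\Xi$ and $\psi$ are surjective, and hence $\iota$ is injective. Given a relation among the $c_j,t_j$ with largest index $i$, apply $\psi^i$. By \eqref{eq:div} the coefficients of $c_i$ and $t_i$ vanish. This proves the claim.

By induction on $k$, the map $\Xi$ gives isomorphisms of bigraded vector spaces
\[H\big((V/\sigma^k)_{hS^1}\big)\cong H(V/\sigma^k)\otimes H_*(BS^1).\]
These are finite-dimensional in each bidegree, since the weights are bounded below. So the homotopy orbit spectral sequence of $V/\sigma^k$ degenerates. A circle action on a rational complex transfers to a sequence of operators on its homology, and the first non-zero one is a differential in this spectral sequence. Hence all of them vanish, and the action on the complex $V/\sigma^k$ is trivial.

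Finally, $V^{hS^1}$ is the limit over $k$ of the complexes of sections of $V/\sigma^k$ over $\mathbb{CP}^k$. These have finite-dimensional homology in each bidegree, so there is no $\lim^1$ term. The lifts of $t$ form an inverse system of non-empty finite-dimensional affine spaces, and such a system has non-empty limit. With this lift, $(c,t)$ is an equivariant $h$-equivalence, which gives the second statement.
\end{proof}

\subsection{Labelled configurations}

For a complex $Q$ with $S^1$-action, put $\Pi=H(Q_{hS^1})$, $U=W\otimes\Pi$ and
\[G_n(Q)=(M_n\otimes Q^{\otimes n})_{h(\Sigma_n\wr S^1)}.\]
The sum $G(Q)=\bigoplus_nG_n(Q)$ is an $E_2$-algebra under $R$, so the homology of its localisation is graded commutative. Theorem \ref{thm:circle} gives a natural map $U\to H(\widehat{G_1(Q)})$. Multiplying these classes defines module maps
\begin{equation}\label{eq:sym}
R\otimes\Sym^nU\to\widehat{G_n(Q)},
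\end{equation}
natural in $Q$ up to homotopy.

\begin{proposition}\label{prop:free}
The map \eqref{eq:sym} is an $h$-equivalence. It identifies the capping map $G_n(Q)\to R\otimes\Sym^n\Pi$ with the map induced by the projection $U\to\Pi$.
\end{proposition}

\begin{proof}
Apply \eqref{eq:sym} to $Q^{\oplus n}$ and take the summand which is linear in each copy of $Q$. This is the composite
\[R\otimes U^{\otimes n}\approx G_1(Q)^{\otimes_Rn}\to(M_n\otimes Q^{\otimes n})_{h(S^1)^n},\]
which is an $h$-equivalence by Theorems \ref{thm:circle} and \ref{thm:kunneth}. By naturality it is $\Sigma_n$-equivariant on $h$. The fold map $Q^{\oplus n}\to Q$ identifies its coinvariants with the map induced by \eqref{eq:sym}. The second statement holds for $n=1$ by Theorem \ref{thm:circle}, and capping is multiplicative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Put $Q=\widetilde C_*(Z)$. The splitting $C_*(Z)=\Q\oplus Q$ is equivariant, so $I$ is the free $\cO$-algebra on the $S^1$-complex $Q$. For $b=1$, the map \eqref{eq:delta} is therefore the sum of the capping maps in Proposition \ref{prop:free}. By Theorem \ref{thm:kunneth}, the map for general $b$ is obtained from this one, up to $h$-equivalence, by applying $M_{b-1}\otimes_R-$. Since $\Sym U=\bigoplus_{k\geq0}\Sigma^{-k,0}\Sym\Pi\otimes\Sym^k\Pi$ and $\Sym\Pi=H_*(L(Z))$, we get
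\[K\approx\bigoplus_{k\geq1}\Sigma^{-k,0}M_{b-1}\otimes H_*(L(Z))\otimes\Sym^k\Pi.\]
Both sides are tame, so Lemmas \ref{lem:range} and \ref{lem:K} give the result.
\end{proof}

\section{Secondary Decoupling for Partially Summable Labels}\label{sec:summable}

When labels can be added, $I$ need not be free. In this section we filter \eqref{eq:delta} so that the associated graded is the free case, and show that the filtration splits after localisation. Throughout, $P$ is path-connected.

\subsection{The filtration by arity}

We use the filtration by powers of the augmentation ideal, in the form given in \cite{KP}. For a right $\cO$-module $N$, the arities $\geq n$ form a submodule. Put $F^nN=N_{\geq n}\circ_\cO I$, and let $Q=\cO(1)\circ_\cO I$, which is an $S^1$-complex. The functor $-\circ_\cO I$ preserves colimits and takes Day convolution to tensor products. Hence
\[F^nN/F^{n+1}N\simeq(N(n)\otimes Q^{\otimes n})_{h(\Sigma_n\wr S^1)}.\]
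For the same reason, the filtration of $\bM=\bM^1$ is multiplicative, with associated graded $G(Q)$. The homology of $I$ lies in positive degrees. So if $N$ is non-negatively graded, the bar construction shows that $F^nN$ has no homology below degree $n$.

\begin{lemma}\label{lem:compare}
We have $H(Q_{hS^1})\cong\Pi=\pi_*(L(P))\otimes\Q$ and $H_*(L(P))\cong\Sym\Pi$. There is a map of $\cO$-algebras $I\to I'$ such that, with $Q'=\cO(1)\circ_\cO I'$, the map $H(Q_{hS^1})\to H(Q'_{hS^1})$ is injective and $\psi$ is surjective on its target.
\end{lemma}

\begin{proof}
Let $I'=\Com_{\geq1}\circ_\cO I=\widetilde C_*(L(P))$, with the unit map $I\to I'$. The derived indecomposables of the commutative algebra $I'$ are $\Com(1)\circ_\cO I=Q_{hS^1}$. As $L(P)$ is a connected $E_\infty$-space, the Milnor--Moore theorem shows that $I'$ is the free non-unital commutative algebra on $\Pi$. This gives the first statement.

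Similarly, $Q'_{hS^1}$ is the complex of indecomposables of $\Com_{\geq1}\circ_\cO I'$. The counit from this algebra to $I'$ induces a retraction $Q'_{hS^1}\to Q_{hS^1}$, which proves injectivity.

Without its circle action, $Q'$ is the complex of derived $E_2$-indecomposables of $I'$. Its double suspension is the reduced two-fold bar construction \cite[Section 13]{GKR1}, which here is $\Sym^{\geq1}(\Sigma^2\Pi)$. A basis of $\Pi$ gives a multigrading of the algebra $I'$, and so of the $S^1$-complex $Q'$. In each multidegree the homology of $Q'$ has dimension at most one. Hence the action on $Q'$ is trivial, and $\psi$ is surjective on $H(Q'_{hS^1})=H(Q')\otimes H_*(BS^1)$.
\end{proof}

\subsection{The decoupling theorem}

The next argument is modelled on the proof that a Batalin--Vilkovisky algebra with degenerate circle action is homotopy abelian as a Lie algebra \cite{KKP}. The obstructions are $\psi$-torsion, while the classes to be lifted are $\psi$-divisible.

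\begin{theorem}\label{thm:split}
Let $U=W\otimes\Pi$. For every $n\geq2$ there is a filtered $h$-equivalence
\[\bigoplus_{j<n}R\otimes\Sym^jU\longrightarrow(F^0\bM/F^n\bM)^\wedge\]
which induces the maps \eqref{eq:sym} on the associated graded.
\end{theorem}

\begin{proof}
It suffices to lift the classes of $U$ from $H(\widehat{G_1(Q)})$ to $H((F^1\bM/F^n\bM)^\wedge)$. Indeed, monomials in the lifts of a basis then define a filtered map. It is an $h$-equivalence on the associated graded by Proposition \ref{prop:free}, and the filtration is finite.

We first do this for any $\cO$-algebra such that $\psi$ is surjective on $H(Q_{hS^1})$. Write $I^j=F^j\cO$, so that $I^1=I$ and $I/I^2=Q$. The circle acts on these complexes by rotating the outer disc. The complex
\[(I^j/I^{j+1})_{hS^1}=(\cO(j)\otimes Q^{\otimes j})_{h(S^1\times\Sigma_j\wr S^1)}\]
computes the homology of $C_j(\mathbb C)\hq S^1$ with coefficients in a local system of complexes, where $C_j(\mathbb C)$ is the unordered configuration space. For $j\geq2$, the discriminant is a nowhere zero section of the $j(j-1)$st power of the universal line bundle over this space. The Euler class is therefore rationally zero there, and $\psi$ acts as zero.

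It follows that $\psi$ is nilpotent on $H((I^2/I^n)_{hS^1})$. The connecting map from $H(Q_{hS^1})$ to this group commutes with $\psi$, so it vanishes. Thus $H((I/I^n)_{hS^1})\to H(Q_{hS^1})$ is surjective. The right module map $M_1\otimes_{\cO(1)}\cO\to\bM_{\geq1}$ and Theorem \ref{thm:circle} give
\[R\otimes W\otimes(I/I^n)_{hS^1}\approx(M_1\otimes I/I^n)_{hS^1}\to F^1\bM/F^n\bM,\]
compatibly with the projections to $R\otimes W\otimes Q_{hS^1}\approx G_1(Q)$. This provides the lifts.

In general, take $I\to I'$ as in Lemma \ref{lem:compare}. The conclusion holds for $I'$, so the homology spectral sequence of its localised finite filtration degenerates. The map $U\to W\otimes H(Q'_{hS^1})$ is split injective. By Proposition \ref{prop:free}, the spectral sequence for $I$ therefore injects into that for $I'$ on the first page. So it degenerates too, and the classes of $U$ lift.
\end{proof}

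\begin{proof}[Proof of Theorem \ref{C} and Corollary \ref{D}]
Fix $d$ and take $n>d+1$. Truncating the right modules in \eqref{eq:delta} to arities $<n$ does not change the groups to be computed. Let $K'$ be the fibre of the truncated map, and write
\[\Sym^{<n}U=\Sym^{<n}\Pi\oplus U^+,\]
where $U^+$ is spanned by the monomials involving $\Sigma^{-1,0}\Pi$.

For $b=1$, compose the map of Theorem \ref{thm:split} with the truncated decoupling map. By Proposition \ref{prop:free}, its restriction to $R\otimes\Sym^{<n}\Pi$ is an $h$-equivalence on the associated graded, and so is an $h$-equivalence. Therefore $K'\approx R\otimes U^+$. For general $b$, Theorem \ref{thm:kunneth} lets us apply $M_{b-1}\otimes_R-$, which gives
\[K'\approx M_{b-1}\otimes U^+,\qquad F^0\bM^b/F^n\bM^b\approx M_{b-1}\otimes\Sym^{<n}U.\]
All four modules are tame, by Corollary \ref{cor:tame} and Lemma \ref{lem:K}. Since $\Pi$ lies in positive degrees, in degrees $<n$ the space $\Sym^{<n}U$ agrees with
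\[\bigoplus_{k\geq0}\Sigma^{-k,0}H_*(L(P))\otimes\Sym^k\Pi,\]
and $U^+$ agrees with the part $k\geq1$. Lemma \ref{lem:range}, applied to $K'/\sigma^\infty$, gives Theorem \ref{C}. Applied to the second pair of modules modulo $\sigma$, it gives Corollary \ref{D}.
\end{proof}

\subsection{The first failure of decoupling}

\begin{proof}[Proof of Corollary \ref{E}]
The hypothesis on $m$ says that $d=2m+2+e$ satisfies $5d\leq4g$, so Theorem \ref{C} applies up to this degree. By (G1), we have $H_i(\Gamma_{\infty,1},\Gamma_{g+k,1})=0$ for $i\leq2m+3$ when $k\geq2$. The exact sequence of a triple then gives
\[H_i(\Gamma_{\infty,1},\Gamma_{g+1,1})\cong H_i(\Gamma_{3m+3,1},\Gamma_{3m+2,1})\qquad\text{for }i\leq2m+2.\]
By (G1) again, this group is zero for $i<2m+2$ and is $\Q$ for $i=2m+2$. Each $\Sym^k\Pi$ with $k\geq1$ lies in degrees $\geq e$. So the sum in Theorem \ref{C} vanishes below degree $2m+2+e$, and in that degree it is $\Pi_e$.
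\end{proof}

\end{document}
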